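\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title{Mixing and perfect memory for Volterra square-root processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\textbf{Abstract:}
We determine when a subcritical Volterra square-root process on $\R_+^m$, the affine diffusion with memory, forgets its past. For completely monotone kernels with non-discrete spectrum, singular or Lipschitz at the origin, there are exactly two possibilities. If every component satisfies Feller's condition, the stationary process is absolutely regular. If one component violates it, the entire past of that component is a measurable function of the arbitrarily remote future. Singular kernels always fall under the second case, so the variance process of the rough Heston model is never strongly mixing. We also show that the finite-dimensional distributions of this variance process converge in total variation, with an optimal rate, and that all its discrete skeletons are absolutely regular.
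\end{quote}

\noindent\textbf{AMS Subject Classification:} 37A25; 60H20; 60G10; 60G22\\
\textbf{Keywords:} affine Volterra process; rough Heston model; mixing; total variation; Feller condition; tail $\sigma$-field

\section{Introduction and statement of the result}

\subsection{General introduction}

Statistical inference for an affine model rests on its long-time behavior. For affine Markov processes on $\R_+^m\times\R^n$, Friesen, Jin and R\"udiger \cite{FJR20} studied convergence to equilibrium in Wasserstein distances. They singled out convergence in total variation as the property that is needed in applications and is hard to prove. It has been established for many Markovian models, see \cite{LM15,FJKR23,CL23}. For a stationary Markov process it amounts to absolute regularity ($\beta$-mixing), the usual hypothesis of limit theorems for dependent data.

Many affine models in current use are not Markovian. The variance in the rough Heston model \cite{ER19} solves a stochastic Volterra equation, and such equations lead to the affine Volterra processes of \cite{ALP19}. Their limit distributions were constructed in \cite{FJ24}, and a law of large numbers was proved in \cite{BFK24}. Experience with the Markovian case suggests that subcriticality should also give mixing. We show that it does not, and we find the exact condition under which it does.

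\subsection{Volterra square-root processes}

Let $m\ge1$, $x\in\R_+^m$, and let $W$ be an $m$-dimensional Brownian motion. Consider
\begin{align}\label{SVE}
X^x_t=x+\int_0^tK(t-s)(b+\beta X^x_s)\,ds+\int_0^tK(t-s)\diag\big(\sigma_i\sqrt{X^x_{s,i}}\big)\,dW_s .
\end{align}

\begin{Definition}\label{ADM}
The parameters $(K,b,\beta,\sigma)$ are admissible if the following holds for all $i$.
\begin{enumerate}
\item[(i)] $b_i\ge0$, $\sigma_i>0$, and $\beta_{ij}\ge0$ for $j\ne i$.
\item[(ii)] $K=\diag(K_1,\dots,K_m)$ with $K_i(t)=\int_{[0,\infty)}e^{-\lambda t}\varrho_i(d\lambda)$ for a measure $\varrho_i$, and $\int_0^hK_i^2\le Ch^{\e}$ for some $C,\e>0$ and all $h\le1$.
\item[(iii)] Either $K_i(0+)=\infty$, or $K_i'$ is bounded.
\item[(iv)] The support of $\varrho_i$ has an accumulation point in $(0,\infty)$.
\end{enumerate}
\end{Definition}

Condition (iv) excludes finite sums of exponentials, for which \eqref{SVE} reduces to a finite-dimensional Markov process. With $1/\infty=0$ put
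\[
\kappa=\diag\Big(1\Big/\int_0^\infty K_i\Big),\qquad \bar b=b+\kappa x .
\]
We call the process \emph{subcritical} if all eigenvalues of $\beta-\kappa$ have negative real parts. \emph{Throughout, the parameters are admissible, the process is subcritical, and $\bar b_i>0$ for all $i$.} The next result is due to \cite{ALP19} and \cite{FJ24}.

\begin{Theorem}\label{KNOWN}
Equation \eqref{SVE} has a continuous $R_+^m$-valued weak solution, which is unique in law and has locally bounded moments of all orders. As $T\to\infty$, the processes $X^x_{T+\cdot}$ converge in law to a continuous stationary process $X=(X_t)_{t\in\R}$.
\end{Theorem}

The law of $X$ depends on $(b,x)$ only through $\bar b$. We write $\pi$ for the law of $X_0$.

\subsection{Mixing and ergodicity in total variation}

Let $\F_t=\sigma(X_s:s\le t)$ and $\G_t=\sigma(X_s:s\ge t)$, both completed, and let $\|\cdot\|_{\TV}$ denote the supremum over measurable sets. Set
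\[
\alpha_X(t)=\sup_{B\in\F_0,\,B'\in\G_t}|\P(B\cap B')-\P(B)\P(B')|,\qquad
\beta_X(t)=\E\big\|\P(X_{t+\cdot}\in\cdot\,|\F_0)-\P(X_{t+\cdot}\in\cdot)\big\|_{\TV},
\]
where $X_{t+\cdot}=(X_{t+s})_{s\ge0}$. The process is \emph{strongly mixing} if $\alpha_X(t)\to0$, and \emph{absolutely regular} if $\beta_X(t)\to0$. The second property implies the first, and the first implies that $\bigcap_t\G_t$ is trivial. We say that component $i$ satisfies \emph{Feller's condition} if
\begin{align}\label{FELLER}
2\bar b_i\ge\sigma_i^2K_i(0+).
\end{align}
It never does when $K_i$ is unbounded. Our main result is the following dichotomy.

\begin{Theorem}\label{MAIN}
The past tail $\bigcap_t\F_t$ is always trivial. Moreover:
\begin{enumerate}
\item[(a)] If \eqref{FELLER} holds for all $i$, then $X$ is absolutely regular.
\item[(b)] If \eqref{FELLER} fails for some $i$, then the whole path $(X_{t,i})_{t\in\R}$ is $\G_a$-measurable for every $a\in\R$. In particular, $\inf_t\alpha_X(t)>0$.
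\end{enumerate}
Hence absolute regularity, strong mixing and triviality of $\bigcap_t\G_t$ are each equivalent to Feller's condition for all components.
\end{Theorem}

If all kernels are singular, the past tail is thus trivial while the future tail contains every event. For rough kernels this memory is invisible to observations at discrete times, as our second result shows. For $m=1$ let $E$ be the solution of $E=K+\beta K*E$, and put $\bar E(t)=\int_t^\infty E$. For $\Delta>0$ define $\beta_X^\Delta(t)$ like $\beta_X(t)$, with $X_{t+\cdot}$ replaced by the sequence $(X_{j\Delta})_{j\Delta\ge t}$.

\begin{Theorem}\label{ROUGH}
Let $m=1$, and suppose that $K(t)\ge ct^{-\e}$ for some $c,\e>0$ and all small $t$. Then:
\begin{enumerate}
\item[(a)] $\pi(\{0\})>0$.
\item[(b)] There is a constant $C$ such that, for all $t\ge3$, $k\in\N$ and $t_1,\dots,t_k\ge0$,
\[
\big\|\mathrm{Law}(X^x_{t+t_1},\dots,X^x_{t+t_k})-\mathrm{Law}(X_{t_1},\dots,X_{t_k})\big\|_{\TV}\le Ck\,\bar E(t).
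\]
\item[(c)] $\beta^\Delta_X(t)\to0$ as $t\to\infty$, for every $\Delta>0$.
\end{enumerate}
\end{Theorem}

\subsection{Comparison with related works}

For $m=1$ and constant $K$, equation \eqref{SVE} describes the Cox--Ingersoll--Ross process. It is exponentially ergodic in total variation whether or not Feller's condition holds \cite{LM15}. So (iv) cannot simply be dropped, and the role of Feller's condition in Theorem \ref{MAIN} is an effect of memory. The method of \cite{FJR20} compares pathwise unique strong solutions. Pathwise uniqueness can fail for fractional equations with H\"older coefficients \cite{XZ26}, and for singular kernels we use weak solutions only.

The closest earlier results are those of \cite{FJ24} and \cite{BFK24}. The latter proves asymptotic independence and ergodicity for $m=1$. Theorem \ref{MAIN} says exactly when this can be improved to strong mixing. We know of no earlier criterion for mixing of these processes, and of no earlier rate in total variation in the rough case. We understand that a Feller condition for non-attainment of zero, and an atom at zero at finite times for rough kernels, are obtained in the recent preprint \cite{FGW26}. We claim no priority for these boundary properties, and we prove what we need.

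Three ideas have precedents. The immigration rate of a Cox--Ingersoll--Ross process can be read off from a path which hits zero, see Overbeck \cite{O98}. Scheutzow \cite{S05} recovered the past of a delay equation from its future, using a delay in the diffusion coefficient. In our setting the quadratic variation of the noise depends only on the present state, so that mechanism is absent. Finally, Lemma \ref{KO} uses the test function method for bounds of Keller--Osserman type.

We do not treat jumps, kernels with discrete spectrum, or bounded kernels with $K_i'(0+)=-\infty$. Theorem \ref{ROUGH} is proved only for $m=1$.

\subsection{Main idea of proof and structure of the work}

Section 2 contains examples. The proofs consist of four steps.

\textbf{Step 1.} In Section 3 we invert the convolution in \eqref{SVE}. After any time $a$, the past acts through an additional immigration rate $H_a(s)$. This rate is analytic in $s$, and by (iv) it determines the past.

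\textbf{Step 2.} In Section 4 we show that $1/X_i$ fails to be locally integrable, with positive probability, when \eqref{FELLER} is violated. For singular kernels we locate such a time at an exceptional point of the driving Brownian motion, by an induction over scales.

\textbf{Step 3.} Near such a time the noise is too weak to hide the drift, so the future path reveals the value of $H_{a,i}$ there. Analytic continuation then recovers the past. This is done in Section 5.

\textbf{Step 4.} Under Feller's condition, the fluctuations of $H_a$ can be removed by a change of measure on the whole half-line. This completes the proof of Theorem \ref{MAIN} in Section 6. In Section 7 we show that, for rough kernels, finitely many observations have a compound Poisson law, and we deduce Theorem \ref{ROUGH}.

\section{Examples}

\subsection{The rough Heston model}

Let $m=1$, $b>0$, $\beta<0$ and $K(t)=t^{\gamma-1}/\Gamma(\gamma)$ with $\gamma\in(\frac12,1)$. The Hurst index is $\gamma-\frac12$. Here $\kappa=0$. Moreover $\bar E(t)=|\beta|^{-1}\mathsf E_\gamma(\beta t^\gamma)$ with the Mittag-Leffler function $\mathsf E_\gamma$, so $\bar E(t)$ is of exact order $t^{-\gamma}$.

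\begin{Corollary}\label{HESTON}
The variance process of the rough Heston model has the following properties.
\begin{enumerate}
\item[(a)] $X$ is not strongly mixing, and its whole path is $\G_a$-measurable for every $a$.
\item[(b)] For each $a\ge0$, the laws of $(X^x_s)_{s\ge a}$, $x\ge0$, and of $(X_s)_{s\ge a}$ are pairwise singular.
\item[(c)] $\|\mathrm{Law}(X^x_t)-\pi\|_{\TV}=O(t^{-\gamma})$, and this order is exact if $x\ne b/|\beta|$.
\item[(d)] $\beta^\Delta_X(t)=O(t^{-\gamma})$ for every $\Delta>0$.
\end{enumerate}
\end{Corollary}

The proof is given in Section 7.

\subsection{Regularized and weakly singular kernels}

Keep $m=1$, $b>0$ and $\beta<0$. A common regularization of the fractional kernel is $K(t)=(t+h)^{\gamma-1}$ with $h>0$. By Theorem \ref{MAIN}, the process is then mixing precisely when $2b\ge\sigma^2h^{\gamma-1}$, which fails for small $h$. The kernels $e^{-\lambda t}t^{\gamma-1}$ and $\log(1+1/t)$ are admissible and unbounded. So neither exponential decay of the kernel nor a merely logarithmic singularity restores mixing.

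\section{Stochastic equation after a given time}

\subsection{Inverting the kernel}

Put $A=\kappa-\beta$ and $\ell=\diag(1/K_i(0+))$. A hat denotes the Laplace transform. The following facts are proved in the appendix.

\begin{Lemma}\label{KERNEL}
\begin{enumerate}
\item[(a)] There are functions $n_i(s)=\int_{(0,\infty)}e^{-\lambda s}\nu_i(d\lambda)$ with $\int_0^\infty(1\wedge s)n_i(s)ds<\infty$ and
\[
1/\widehat K_i(z)=\kappa_i+\ell_iz+\int_0^\infty(1-e^{-zs})n_i(s)\,ds,\qquad z>0 .
\]
The support of the measure $\nu_i$ has an accumulation point in $(0,\infty)$. Put $N_i(t)=\int_t^\infty n_i$. If $K_i$ is bounded, then $N_i(0)<\infty$.
\item[(b)] Let $n=\diag(n_i)$, $N=\diag(N_i)$ and $L(dt)=\ell\delta_0(dt)+(A+N(t))dt$. There is a matrix function $E\in L^1\cap L^2(\R_+)$ with nonnegative entries such that $L*E=E*L=\mathrm{Id}$ and $\int_0^\infty E=A^{-1}$. Extended by zero, it satisfies $\|E(\cdot+h)-E\|_{L^2(\R)}\le Ch^{\e'}$ for some $\e'>0$ and all $h\in(0,1]$. If $m=1$, it is completely monotone and is the function $E$ of Section 1.3.
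\end{enumerate}
\end{Lemma}

Let $\bar E(t)=\int_t^\infty E$ and $\mu=A^{-1}\bar b\in(0,\infty)^m$. The relation $E*L=\mathrm{Id}$ can be written as
\begin{align}\label{TAIL}
E(t)\ell+(E*N)(t)=\bar E(t)A .
\end{align}
For a path $(Y_t)_{t\in\R}$ in $\R_+^m$ define the \emph{immigration from the past}
\[
H_a(s)=\int_{-\infty}^an(s-r)Y_r\,dr,\qquad s>a .
\]
Let $Y$ be a continuous $\R_+^m$-valued process with $\sup_{t\le T}\E|Y_t|<\infty$ for all $T$. We call $Y$ a \emph{solution after time $a_0$} if, for $a_0\le a\le t$,
\begin{align}\label{LOCAL}
\ell(Y_t-Y_a)+\int_a^t\big(A+N(t-s)\big)Y_s\,ds=\int_a^t\big(\bar b+H_a(s)\big)\,ds+M_t-M_a ,
\end{align}
where $M$ is a continuous martingale in the filtration of $Y$ with $d\langle M_i,M_j\rangle_t=\delta_{ij}\sigma_i^2Y_{t,i}\,dt$.

The process $X^x$, extended by the value $x$ to negative times, is a solution after time $0$. Indeed, by Lemma \ref{KERNEL}(a) the measure $\ell\delta_0+(\kappa+N)dt$ is a convolution inverse of $K$, in the sense that their convolution is $\mathrm{Id}$. Convolving \eqref{SVE} with it gives \eqref{LOCAL} for $a=0$, with $H_0(s)=N(s)x$. The case $a>0$ follows by subtraction. Conversely, convolving \eqref{LOCAL} with $E$ gives
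\begin{align}\label{MILD}
Y_t=E(t-a)\ell Y_a+\int_a^tE(t-s)\big((\bar b+H_a(s))\,ds+dM_s\big),\qquad t>a .
\end{align}

\subsection{The affine transform formula}

Let $Q(v)=(\sigma_i^2v_i^2/2)_{i\le m}$, and let $f$ be a finite $\R_+^m$-valued measure on $\R_+$. We use the following result from \cite{ALP19,FJ24}: the Riccati--Volterra equation
\begin{align}\label{RIC}
\psi(t)=\int_{[0,t)}E(t-r)^\top f(dr)-\int_0^tE(t-r)^\top Q(\psi(r))\,dr
\end{align}
has a unique solution $\psi=\psi_f\in L^2_{\rm loc}$, and it is $\R_+^m$-valued. Thus $0\le\psi\le E^\top*f\in L^1\cap L^2$. Convolving with $L^\top$, and integrating over $\R_+$, give respectively
\begin{align}\label{RIC2}
\ell\psi(t)+(N*\psi)(t)+\int_0^t\big(A^\top\psi+Q(\psi)\big)=f([0,t)),\qquad \int_0^\infty\big(A^\top\psi+Q(\psi)\big)=f(\R_+).
\end{align}
By \eqref{TAIL} and dominated convergence,
\begin{align}\label{VANISH}
0\le\ell\psi(t)+(N*\psi)(t)\le\int_{[0,t)}A^\top\bar E(t-r)^\top f(dr)\longrightarrow0,\qquad t\to\infty .
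\end{align}
The next formula is a version of the transform formula of \cite{ALP19}.

\begin{Proposition}\label{TRANSFORM}
Let $Y$ be a solution after time $a$, and let $T>a$. Then
\[
\E\Big[\exp\Big(-\int_{[0,T-a)}\langle Y_{T-r},f(dr)\rangle\Big)\Big|\,Y_s,\ s\le a\Big]=e^{-U_a},
\]
where $U_a=\langle\psi(T-a),\ell Y_a\rangle+\int_a^T\langle\psi(T-s),\bar b+H_a(s)\rangle ds$. The same holds if $\bar b$ is replaced, here and in \eqref{LOCAL}, by a bounded nonnegative function of time.
\end{Proposition}

\begin{proof}
By \eqref{VANISH}, $U_a$ has finite mean. Integrate \eqref{MILD} at time $T-r$ against $f(dr)-Q(\psi(r))dr$. The stochastic Fubini theorem and \eqref{RIC} give
\[
\int_{[0,T-a)}\langle Y_{T-r},f(dr)\rangle=U_a+\int_a^T\langle\psi(T-s),dM_s\rangle+\int_a^T\langle Q(\psi(T-s)),Y_s\rangle\,ds .
\]
Let $\mathcal E$ be the stochastic exponential of $-\int_a^\cdot\langle\psi(T-s),dM_s\rangle$. Subtracting the same identity with $t$ in place of $a$ yields
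\[
\mathcal E_t=\exp\Big(U_a-U_t-\int_{[T-t,T-a)}\langle Y_{T-r},f(dr)\rangle\Big)\le e^{U_a}.
\]
Hence $\mathcal E$ is a martingale, conditionally on the past up to time $a$. Evaluating it at $T$ proves the formula.
\end{proof}

\subsection{The stationary process}

\begin{Proposition}\label{STAT}
The process $X$ is a solution after every time $a\in\R$, and $\E X_t=\mu$. Moreover:
\begin{enumerate}
\item[(a)] $\E\exp\big(-\int_{\R_+}\langle X_{T-r},f(dr)\rangle\big)=\exp\big(-\int_0^\infty\langle\bar b,\psi_f\rangle\big)$.
\item[(b)] $\bigcap_t\F_t$ is trivial. In particular, every nonzero time shift is ergodic.
\item[(c)] Put $G(s)=H_0(s)-N(s)\mu$. Then $\E|G(s)|^2\le v(s):=C\int_s^\infty|n|^2$, and $\int_1^\infty v<\infty$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We first recall why the convergence in Theorem \ref{KNOWN} holds. By \eqref{MILD} and \eqref{TAIL},
\[
X^x_t=\bar E(t)Ax+\int_0^tE(s)\bar b\,ds+\int_0^tE(t-s)\,dM_s .
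\]
So the mean is bounded and tends to $\mu$. The BDG inequality gives $\|X^x_t\|_{2p}\le C+C\sup_s\|X^x_s\|_p^{1/2}$ for $p\ge1$, hence all moments are bounded in $t$. Lemma \ref{KERNEL}(b) and Kolmogorov's criterion give tightness of the shifted processes. Proposition \ref{TRANSFORM} and \eqref{VANISH} identify the limit.

Equation \eqref{LOCAL} expresses $M_t-M_a$ through the path, and
\begin{align}\label{INTH}
\int_a^tH_a(s)\,ds=\int_0^\infty\big(N(r)-N(r+t-a)\big)Y_{a-r}\,dr .
\end{align}
If this integral is cut off at $r=R$, then $M_t-M_a$ becomes a continuous functional of the path. The error has $L^p$-norm at most $C_p(t-a)|N(R)|$, uniformly over the shifts. Therefore the martingale property and the brackets of $M$ pass to the limit.

Apply Proposition \ref{TRANSFORM} to $X$. The random part of $U_a$ is nonnegative and has mean $\langle(\ell\psi+N*\psi)(T-a),\mu\rangle$. This tends to zero as $a\to-\infty$, which proves (a). If $f$ has finite support, it also shows that the conditional expectation of the exponential in (a), given $\bigcap_t\F_t$, is constant. These exponentials span a dense subspace of $L^2$, so (b) follows.

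Letting $a\to-\infty$ in \eqref{MILD} and using \eqref{TAIL}, we get $X_t=\mu+\int_{-\infty}^tE(t-s)dM_s$. For $g\in L^1\cap L^2(\R_+)$ this gives
\[
\mathrm{Var}\int_0^\infty g(r)X_{-r,i}\,dr=\sum_j\sigma_j^2\mu_j\|g*E_{ij}\|_2^2\le C\|g\|_2^2 .
\]
Take $g=n_i(s+\cdot)$. Since $n_i$ is decreasing and integrable at infinity, $un_i(u)$ is bounded on $[1,\infty)$. Hence $\int_1^\infty un_i(u)^2du<\infty$, and (c) follows.
\end{proof}

If $K_i$ is bounded, then \eqref{LOCAL} shows that $X_i$ is a semimartingale:
\begin{align}\label{SEMI}
\ell_i\,dX_{t,i}=(\bar b_i+J_{t,i}-a_iX_{t,i})\,dt+dM_{t,i},\qquad J_{t,i}=\int_0^\infty n_i(r)X_{t-r,i}\,dr+\sum_{j\ne i}\beta_{ij}X_{t,j},
\end{align}
where $a_i=A_{ii}+N_i(0)>0$. The process $J_i$ is continuous and nonnegative.

\section{Small values of the process}

For a finite $\R_+^m$-valued measure $f$ on $\R_+$ write $X^f_t=\int\langle X_{t-r},f(dr)\rangle$.

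\begin{Lemma}\label{SMALL}
\begin{enumerate}
\item[(a)] $\P(X^f_0<\eta)>0$ for every $\eta>0$.
\item[(b)] If $X^g$ is continuous, then for all $h,\eta,\eta'>0$,
\[
\P\Big(\sup_{[0,h]}X^g\le\eta'\,\Big|\,X_0^f\le\eta\Big)\ge\P\Big(\sup_{[0,h]}X^g\le\eta'\Big).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\psi=\psi_{uf}$ with $u>0$. Pairing the second identity in \eqref{RIC2} with $\mu$ gives $\int_0^\infty|\psi|^2\le Cu$. Hence, for every $T$,
\[
\int_0^\infty|\psi|\le\sqrt{CTu}+u\int_T^\infty|E^\top*f| .
\]
So $\int_0^\infty|\psi|=o(u)$, and $\E e^{-uX^f_0}=e^{-o(u)}$ as $u\to\infty$. This excludes $X^f_0\ge\eta$ a.s.

(b) Replacing $\bar b$ by $\bar b/k$ in Proposition \ref{STAT}(a), we see that the finite-dimensional distributions of $X$ are infinitely divisible. As they live on an orthant, they are laws of increasing functionals of a Poisson process. By the Harris--FKG inequality \cite{LP17} they are associated, that is, bounded increasing functions are nonnegatively correlated. Association is preserved by increasing maps and by limits in law \cite{EPW67}. So $X^f_0$ and $\sup_{[0,h]}X^g$ are associated.
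\end{proof}

\begin{Proposition}\label{SINGULAR}
If \eqref{FELLER} fails for $i$, then $\P\big(\int_0^1ds/X_{s,i}=\infty\big)>0$.
\end{Proposition}

We treat the two cases of Definition \ref{ADM}(iii) separately.

\subsection{Bounded kernels}

\begin{proof}[Proof of Proposition \ref{SINGULAR} if $K_i(0+)<\infty$]
If $\P(X_{0,i}=0)>0$, the claim follows from Fubini's theorem. So assume that $X_{0,i}>0$ a.s. Since $2\ell_i\bar b_i<\sigma_i^2$, we can choose $\eta>0$ and $p\in(0,1)$ with $2\ell_i(\bar b_i+\eta)<(1-p)\sigma_i^2$. Let $V=X_i+J_i$. By Lemma \ref{SMALL}(a) and continuity there is $h\in(0,1]$ with $p_1:=\P(\sup_{[0,h]}V\le\eta/2)>0$.

Let $\tau=\inf\{t\ge0:V_t\ge\eta\}$ and $\rho=\inf\{t\ge0:X_{t,i}=0\}$. By \eqref{SEMI}, the drift of $X_i^p$ before $\tau\wedge\rho$ is at most
\[
\frac{p}{\ell_i}X_i^{p-1}\Big(\bar b_i+\eta-\frac{(1-p)\sigma_i^2}{2\ell_i}\Big)\le-c<0 .
\]
Hence $\E[\tau\wedge\rho\,|\F_0]\le X_{0,i}^p/c$. Condition on the event $\{X_{0,i}\le\eta'\}$, which has positive probability. Then $\tau\wedge\rho>h$ has probability at most $(\eta')^p/(ch)$, while $\tau>h$ has probability at least $p_1$ by Lemma \ref{SMALL}(b). Taking $\eta'$ small gives $\P(\rho\le h)>0$.

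On $\{\rho\le h,\ \int_0^\rho ds/X_{s,i}<\infty\}$, both the drift and the bracket of $\log X_i$ converge as $t\uparrow\rho$. But $\log X_{t,i}\to-\infty$, so this event is null.
\end{proof}

\subsection{Unbounded kernels}

Now $\ell_i=0$, and \eqref{SEMI} is not available. We argue pathwise, using the following consequence of a theorem of Davis. It is derived in the appendix.

\begin{Lemma}\label{DAVIS}
Let $B$ be a standard Brownian motion. There are $p_0,C_0>0$ such that, for every $\delta>0$, the following event $\Omega_\delta$ has probability $p_0$: one has $\sup_{[0,2\delta]}|B|\le C_0\sqrt\delta$, and there is $u^*\in[\delta,2\delta]$ with
\[
B_u-B_{u^*}\ge\tfrac12\sqrt{u^*-u}\qquad\text{for all }u\in[0,u^*].
\]
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{SINGULAR} if $K_i(0+)=\infty$]
We drop the index $i$ from $X,M,N,n,\sigma$, and we normalize $M_0=0$. Put $\Theta_t=\bar b_i+\sum_{j\ne i}\beta_{ij}X_{t,j}$. By \eqref{LOCAL} and \eqref{INTH}, for $s<t$,
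\begin{align}\label{ROW}
\int_s^t\big(A_{ii}+N(t-v)\big)X_v\,dv=\int_s^t\Theta_v\,dv+\int_0^\infty\big(N(r)-N(r+t-s)\big)X_{s-r}\,dr+M_t-M_s .
\end{align}
The left-hand side is nonnegative. By ergodicity $\langle M\rangle_\infty=\infty$, so $M_t=B(\langle M\rangle_t)$ for $t\ge0$, where $B$ is a Brownian motion independent of $\F_0$.

\emph{Choice of an event.} Fix $\Lambda$ with $\P(\sup_{[0,1]}\Theta\le\Lambda)\ge1-p_0/2$, and let $R=4\Lambda+2$. Let $r_0>0$ be small, as specified below, and put
\[
r_j=2^{-j}r_0,\qquad\delta=R^2r_0^2/4,\qquad\eta=\min\{R^2r_0^2/2,\ r_0/4,\ 1/8\}.
\]
Let $\Omega'\in\F_0$ be the event
\[
\int_0^\infty\Big(\sigma^2\1_{\{r\le4r_0\}}+N(r)-N(r+r_0)+n\big(2r_0\vee\tfrac r2\big)\Big)X_{-r}\,dr\le\eta .
\]
The weight is integrable, so $\P(\Omega')>0$ by Lemma \ref{SMALL}(a). Given $\Omega'$, the event $\Omega_\delta$ has probability $p_0$. By Lemma \ref{SMALL}(b), the event $\{\sup_{[0,1]}\Theta\le\Lambda\}$ has conditional probability at least $1-p_0/2$. Hence the three events hold simultaneously with positive probability. Fix such an outcome, and choose $t^*$ with $\langle M\rangle_{t^*}=u^*$.

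We have $t^*<1$ if $r_0$ is small. Otherwise $\langle M\rangle_1\le2\delta$, and integrating \eqref{ROW} with $s=0$ over $t\in[0,1]$ gives
\[
\bar b_i/2-C_0\sqrt\delta\le\Big(A_{ii}+\int_0^1N\Big)2\delta/\sigma^2 ,
\]
which is false for small $\delta$.

Put $D(\rho)=\sigma^2\int_0^\rho X_{t^*-v}\,dv$. For $\rho\le t^*$ we have $M_{t^*-\rho}-M_{t^*}\ge\frac12\sqrt{D(\rho)}$. Thus \eqref{ROW} with $s=t^*-\rho$ and $t=t^*$ yields
\begin{align}\label{SCALE}
\tfrac12\sqrt{D(\rho)}\le\Lambda\rho+\sigma^{-2}\int_\rho^\infty\big(N(v-\rho)-N(v)\big)\,dD(v),\qquad0<\rho\le t^* .
\end{align}
It follows that $t^*\ge r_0$. Otherwise the choice $\rho=t^*$ would give $\frac12\sqrt\delta\le\Lambda r_0+\eta$, whereas $\frac12\sqrt\delta=(\Lambda+\frac12)r_0$.

\emph{Induction over scales.} We claim that
\begin{align}\label{SLOW}
D(r_j)\le R^2r_j^2,\qquad j\ge-2 .
\end{align}
For $j\le0$ this holds because $D(4r_0)\le u^*+\eta\le R^2r_0^2$. Let $j\ge1$, assume \eqref{SLOW} for all smaller indices, and write $r=r_j$ and $\omega=\int_0^{4r_0}N$. Average \eqref{SCALE} over $\rho\in[r,2r]$. For $v>4r$ we use $N(v-\rho)-N(v)\le2r\,n(v/2)$. This gives
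\[
\tfrac12\sqrt{D(r)}\le2\Lambda r+\frac{\omega D(4r)}{\sigma^2r}+\frac{2r}{\sigma^2}\int_{4r}^\infty n(v/2)\,dD(v).
\]
Here $D(4r)\le16R^2r^2$. Since $n$ is decreasing,
\[
\sum_{k\ge-2}r_k^2\,n(r_k/4)\le C\int_0^{r_0}s\,n(s)\,ds\le C\omega ,
\]
where $C$ denotes absolute constants. So the induction hypothesis bounds the part of the integral over $(4r,4r_0]$ by $CR^2\omega$. The part with $4r_0<v\le t^*$ is at most $n(2r_0)u^*\le CR^2\omega$. The part with $v>4r_0\vee t^*$ is at most $\sigma^2\eta$, by the definition of $\Omega'$. Altogether,
\[
\tfrac12\sqrt{D(r)}\le r\big(2\Lambda+CR^2\omega/\sigma^2+2\eta\big).
\]
Since $N$ is locally integrable, we can fix $r_0$ so small that $CR^2\omega/\sigma^2\le3/4$. The right-hand side is then at most $Rr/2$, and \eqref{SLOW} follows.

Finally, the Cauchy--Schwarz inequality and \eqref{SLOW} give
\[
\int_{r_j/2}^{r_j}\frac{dv}{X_{t^*-v}}\ge\frac{\sigma^2r_j^2}{4D(r_j)}\ge\frac{\sigma^2}{4R^2},\qquad j\ge0 .
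\]
Summing over $j$ shows that $\int_0^{t^*}ds/X_s=\infty$.
\end{proof}

\section{Reconstruction of the past}

Call $t$ a \emph{singular time} of $Y_i$ if $\int_Ids/Y_{s,i}=\infty$ for every open interval $I$ containing $t$. By compactness, each compact interval on which this integral diverges contains a singular time.

Call a set $S\subset(a,\infty)$ \emph{determining} if it has an accumulation point in $(a,\infty)$, or if it contains distinct points $t_j\to\infty$ with $\sum_j1/(1+t_j-a)=\infty$. Suppose that a function is analytic on $\{\mathrm{Re}\,z>a\}$, is bounded on $\{\mathrm{Re}\,z\ge a+1\}$, and vanishes on a determining set. Then it vanishes identically, by the identity theorem or by Blaschke's theorem.

\begin{Proposition}\label{RECON}
Let $Y$ and $Y'$ be solutions after time $a$ with the same parameters, each in its own filtration, and let them be coupled in any way. Consider the event that $Y=Y'$ on $[a,\infty)$ and that the singular times of $Y_i$ in $(a,\infty)$ form a determining set. On this event, $Y_i=Y_i'$ on all of $\R$, almost surely.
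\end{Proposition}

\begin{proof}
For $t\ge a$ let $Z_t$ be the $i$-th component of the left-hand side of \eqref{LOCAL}, minus $\bar b_i(t-a)$. Then $Z$ depends only on the path on $[a,\infty)$, and $dZ_t=H_{a,i}(t)dt+dM_{t,i}$. For a compact interval $I\subset(a,\infty)$ with rational endpoints put
\[
w_k(s)=\frac1{Y_{s,i}+1/k},\qquad T_k=\int_Iw_k(s)\,ds,\qquad e_k=\frac1{T_k}\int_Iw_k\,dZ .
\]
The martingale part of $\int_Iw_k\,dZ$ has bracket $\sigma_i^2\int_Iw_k^2Y_i\,ds\le\sigma_i^2T_k$. On $\{\int_Ids/Y_{s,i}=\infty\}$ we have $T_k\to\infty$. By a time change and the law of large numbers for Brownian motion, the martingale part of $e_k$ tends to zero in probability on this event. The other part of $e_k$ is a weighted average of $H_{a,i}$ over $I$. So the distance from $e_k$ to the compact interval $H_{a,i}(I)$ tends to zero in probability on this event.

The same applies to the quantities $e_k'$ and $H_a'$ built from $Y'$. The stochastic integrals are limits in probability of Riemann sums, so $e_k=e_k'$ a.s. on $\{Y=Y'\text{ on }[a,\infty)\}$. Thus, almost surely on the event in the statement, $H_{a,i}(I)$ meets $H'_{a,i}(I)$ for every such $I$ with a singular time in its interior. Shrinking $I$, we obtain
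\[
H_{a,i}(t)=H'_{a,i}(t)\qquad\text{at every singular time }t>a .
\]
Now let $F(\lambda)=\int_0^\infty e^{-\lambda r}(Y_{a-r,i}-Y'_{a-r,i})dr$. Almost surely, this function is analytic for $\mathrm{Re}\,\lambda>0$. By Fubini's theorem,
\[
H_{a,i}(z)-H'_{a,i}(z)=\int_{(0,\infty)}e^{-\lambda(z-a)}F(\lambda)\,\nu_i(d\lambda).
\]
The right-hand side is analytic for $\mathrm{Re}\,z>a$. Its modulus is at most $(H_{a,i}+H'_{a,i})(\mathrm{Re}\,z)$, which decreases in $\mathrm{Re}\,z$. So it vanishes identically. By uniqueness of Laplace transforms, $F=0$ holds $\nu_i$-a.e., and hence on the support of $\nu_i$ in $(0,\infty)$. Lemma \ref{KERNEL}(a) now gives $F\equiv0$. Therefore $Y_i=Y_i'$ on $(-\infty,a]$.
\end{proof}

\section{Proof of Theorem \ref{MAIN}}

The assertion about the past tail is Proposition \ref{STAT}(b).

\subsection{Perfect memory}

Suppose that \eqref{FELLER} fails for $i$. By Proposition \ref{SINGULAR} and the ergodic theorem, the integers $j\ge1$ for which $[2j,2j+1]$ contains a singular time of $X_i$ have positive density, almost surely. So the singular times in $(a,\infty)$ form a determining set.

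Let $X'$ be a copy of $X$ which equals $X$ on $[a,\infty)$ and is conditionally independent of $X$ given $\G_a$. Proposition \ref{RECON} gives $X_i=X_i'$ a.s. A random variable that coincides with a conditionally independent copy is measurable with respect to the completed conditioning $\sigma$-field. Hence the path of $X_i$ is $\G_a$-measurable.

In particular, the event $\{X_{0,i}>\mu_i\}$ belongs to $\F_0$ and to every $\G_t$. Its probability $p$ lies in $(0,1)$, because $X_{0,i}$ has mean $\mu_i$ and positive variance. So $\alpha_X(t)\ge p(1-p)$ for all $t$. This proves (b).

\subsection{Absolute regularity}

Suppose now that \eqref{FELLER} holds for all $i$. Then all kernels are bounded, and \eqref{SEMI} applies.

\begin{Lemma}\label{INVERSE}
Almost surely, $X_{t,i}>0$ for all $t$ and $i$. Moreover, $\E[1/X_{t,i}\,|\F_0]\le C$ for $t\ge2$.
\end{Lemma}

\begin{proof}
Let $f=ue_i\delta_0$, where $e_i$ is the $i$-th unit vector. By \eqref{RIC2}, $\psi_i(0+)=u/\ell_i$ and
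\[
\ell_i\psi_i'\ge n_i*\psi_i-a_i\psi_i-\sigma_i^2\psi_i^2/2 .
\]
Dropping the convolution and solving the resulting Riccati equation gives
\[
\int_0^1\psi_i\ge\frac{2\ell_i}{\sigma_i^2}\log u-C .
\]
For large $u$ it follows that $n_i*\psi_i\ge n_i(2)\int_0^1\psi_i\ge c\log u$ on $[1,2]$. Hence, for a small $c'>0$, we have $\psi_i'\ge c'\log u$ at those times in $[1,2]$ at which $\psi_i\le c'\sqrt{\log u}$. Thus $\psi_i\ge c'\sqrt{\log u}$ on $[3/2,2]$. Proposition \ref{TRANSFORM} and \eqref{FELLER} now give, for $t\ge2$ and large $u$,
\[
\E[e^{-uX_{t,i}}|\F_0]\le\exp\Big(-\bar b_i\int_0^2\psi_i\Big)\le Cu^{-1}e^{-c''\sqrt{\log u}} .
\]
Integration over $u$ proves the second assertion. By stationarity, $X_{t,i}>0$ a.s. for each fixed $t$. By \eqref{SEMI} and \eqref{FELLER}, until $X_i$ hits zero the process $\log X_{t,i}+a_it/\ell_i$ is the sum of a continuous local martingale and an increasing process. Such a process cannot tend to $-\infty$ in finite time.
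\end{proof}

For $y\in(0,\infty)^m$ consider the equation
\begin{align}\label{REF}
\ell(Y_t-y)+\int_0^t\big(A+N(t-s)\big)Y_s\,ds=\int_0^t\big(\bar b+N(s)\mu\big)ds+\int_0^t\diag\big(\sigma_i\sqrt{Y_{s,i}}\big)dW_s .
\end{align}
It is an It\^o equation with a diagonal square-root diffusion coefficient. Its drift points inward and is affine in the path, with an integrable delay kernel. The Yamada--Watanabe argument therefore gives a pathwise unique $\R_+^m$-valued strong solution. Let $P_y^*$ be its law.

For $t\ge0$ the process $X$ satisfies \eqref{REF} with $y=X_0$ and with the additional drift $G$ from Proposition \ref{STAT}(c). This drift is $\F_0$-measurable and a.s. bounded on $[0,2]$. Put
\[
\Xi_t=\sum_i\int_0^t\frac{G_i(s)^2}{\sigma_i^2X_{s,i}}\,ds .
\]
Lemma \ref{INVERSE} gives $\Xi_2<\infty$ a.s. and $\E(\Xi_\infty-\Xi_2)\le C\int_2^\infty v<\infty$. So the stopping times $\tau_k=\inf\{t:\Xi_t\ge k\}$ satisfy $\P(\tau_k=\infty)\to1$.

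By Girsanov's theorem there is a measure $\P_k\sim\P$, equal to $\P$ on $\F_0$, under which $X$ solves \eqref{REF} on $[0,\tau_k]$. On $\{\tau_k=\infty\}$, therefore, $X$ coincides with the strong solution of \eqref{REF}, whose conditional law under $\P_k$ given $\F_0$ is $P^*_{X_0}$. Letting $k\to\infty$, we obtain the following fact:
\begin{itemize}
\item[(1)] The joint law of $(X_s)_{s\le0}$ and $(X_s)_{s\ge0}$ is absolutely continuous with respect to $\P(d\omega)P^*_{X_0(\omega)}(dw)$, where $\omega$ stands for the past and $w$ for the future.
\end{itemize}
In the same way we can remove the drifts $J_i$ in \eqref{SEMI} on $[-1,0]$, because $\int_{-1}^0J_i^2/X_i\,ds<\infty$ a.s. What remains are independent Cox--Ingersoll--Ross processes, and these have transition densities. This gives:
\begin{itemize}
\item[(2)] The joint law of $(X_s)_{s\le-1}$ and $X_0$ is absolutely continuous with respect to the product of the first marginal and Lebesgue measure.
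\end{itemize}
By (1) and (2), the joint law of $(X_s)_{s\le-1}$ and $(X_s)_{s\ge0}$ is absolutely continuous with respect to the product of the first marginal and $\int P_y^*e^{-|y|}dy$. It therefore has a density $\mathcal D(\omega,w)$ with respect to the product $\rho_-\otimes\rho_+$ of its own marginals. By stationarity, for $t\ge1$,
\[
\beta_X(t)=\frac12\int\E_{\rho_-}\Big|\E_{\rho_-}[\mathcal D(\cdot,w)\,|\F_{-t}]-1\Big|\,\rho_+(dw).
\]
The past tail is trivial. So, by reverse martingale convergence, the integrand tends to zero for almost every $w$. As it is bounded by $2$, we get $\beta_X(t)\to0$. Theorem \ref{MAIN} is proved.\qed

\section{Proof of Theorem \ref{ROUGH}}

In this section $m=1$ and $K(t)\ge ct^{-\e}$ for small $t$, where we may take $\e<1$. Then $\ell=0$ and $A>0$. From $1\ge(N*K)(t)\ge N(t)\int_0^tK$ we get $N(t)\le Ct^{\e-1}$ for small $t$. Write $\psi_u=\psi_{u\delta_0}$, extended by zero to negative arguments.

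\subsection{A bound uniform in the Laplace variable}

\begin{Lemma}\label{KO}
There is a constant $C$, independent of $u>0$, such that $\int_0^\infty\psi_u\le C$ and
\[
\psi_u(t)\le CE(t),\qquad (N*\psi_u)(t)\le C\bar E(t),\qquad t\ge3 .
\]
\end{Lemma}

\begin{proof}
Write $\psi=\psi_u$. By \eqref{RIC2},
\begin{align}\label{FLUX}
(N*\psi)(t)=\int_t^\infty\big(A\psi+Q(\psi)\big),\qquad t>0 .
\end{align}
Fix $p\in(1-\e,1)$ and let $\varphi(t)=t^p\wedge1$. Then $\varphi'$ is decreasing, and $C_1=\int_0^1N\varphi'<\infty$. Integrating \eqref{FLUX} against $\varphi'$ gives
\[
\int_0^\infty\big(A\psi+Q(\psi)\big)\varphi\le C_1\int_0^1\psi\le C_1\Big(\int_0^1\frac1\varphi\Big)^{1/2}\Big(\int_0^1\psi^2\varphi\Big)^{1/2}.
\]
Hence $\int_0^1\psi^2\varphi$, and with it all three expressions, are bounded uniformly in $u$. This gives $\int_0^\infty\psi\le C$ and, by \eqref{FLUX}, $(N*\psi)(1)\le C$.

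For $r>1$ put $S(r)=\int_0^1n(r-s)\psi(s)ds$. Then $S(r)\le Cn(r-1)$ and $\int_1^\infty S=(N*\psi)(1)\le C$. Subtracting \eqref{FLUX} at times $1$ and $t>1$ yields
\[
\int_1^t\big(A+N(t-s)\big)\psi(s)\,ds=\int_1^t\big(S-Q(\psi)\big).
\]
Convolution with $E$ gives $\psi(t)\le\int_1^tE(t-r)S(r)dr$. The same computation applies to $E$ itself, with $Q=0$, and gives
\[
E(t)=\int_1^tE(t-r)\int_0^1n(r-s)E(s)\,ds\,dr\ge E(1)\int_1^tE(t-r)n(r)\,dr .
\]
Splitting the bound for $\psi$ at $r=2$, we obtain $\psi(t)\le CE(t-2)+CE(t-1)$ for $t\ge3$. Since $E$ is decreasing and log-convex, this is at most $CE(t)$. The last assertion follows from \eqref{FLUX}.
\end{proof}

Proposition \ref{STAT}(a) now gives $\pi(\{0\})=\lim_{u\to\infty}\exp(-\bar b\int_0^\infty\psi_u)>0$, which is part (a).

\subsection{Compound Poisson structure}

Fix times $s_1<\dots<s_k$. For $u\in\R_+^k$ let $\psi^u(s)=\psi_f(s_k-s)$ with $f=\sum_ju_j\delta_{s_k-s_j}$, and let $\psi^u(s)=0$ for $s\ge s_k$.

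Let $\theta\ge0$ be bounded and measurable with compact support. By \cite[Theorem 2.1 and Example 2.2]{AE19}, there is a continuous nonnegative weak solution of $Y_t=\int_{-\infty}^tE(t-s)(\theta(s)ds+\sigma\sqrt{Y_s}\,dW_s)$ which vanishes before the support of $\theta$. By Proposition \ref{TRANSFORM}, the law $P_\theta$ of $(Y_{s_j})_{j\le k}$ has Laplace transform $\exp(-\int\theta\psi^u)$. Replacing $\theta$ by $\theta/j$, $j\in\N$, shows that $P_\theta$ is infinitely divisible.

The case $k=1$ shows that $\psi_u$ increases with $u$, almost everywhere. The limit $\psi_\infty$ inherits the bounds of Lemma \ref{KO}. Letting one coordinate of $u$ tend to infinity, we see that $P_\theta$ has no drift, and that its L\'evy measure has mass at most $\int\theta w$, where
\[
w(s)=\sum_j\psi_\infty(s_j-s).
\]
The L\'evy measure of $P_{\1_B}$ is countably additive in $B$. So there is a measure $\Pi$ on $\R\times(\R_+^k\setminus\{0\})$, with time marginal at most $w(s)ds$, such that
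\[
\int\theta\psi^u=\int\theta(s)\big(1-e^{-\langle u,y\rangle}\big)\,\Pi(ds,dy).
\]
By monotone convergence this extends to all $\theta\ge0$ with $\int\theta w<\infty$. For these $\theta$, let $P_\theta$ again denote the law with Laplace transform $\exp(-\int\theta\psi^u)$. It is the law of the sum of the marks $y$ of a Poisson process with intensity $\theta(s)\Pi(ds,dy)$.

The total variation distance between two Poisson processes is at most the $L^1$-distance of their intensities. It is also at most the $L^2$-distance of the square roots of the intensities. Using the first bound on a set $I\subset\R$ and the second on its complement, we get
\begin{align}\label{POISSON}
\|P_\theta-P_{\theta'}\|_{\TV}\le\int_I|\theta-\theta'|\,w+\Big(\int_{I^c}\big(\sqrt\theta-\sqrt{\theta'}\big)^2w\Big)^{1/2}.
\end{align}

\begin{proof}[Proof of Theorem \ref{ROUGH}(b)]
Take $s_j=t+t_j$. By Propositions \ref{TRANSFORM} and \ref{STAT}, the two laws are $P_\theta$ and $P_{\theta'}$ with $\theta=(\bar b+xN)\1_{(0,\infty)}$ and $\theta'\equiv\bar b$. With $I=\R$, estimate \eqref{POISSON} and Lemma \ref{KO} bound their distance by
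\[
\sum_j\Big(\bar b\int_{s_j}^\infty\psi_\infty+x(N*\psi_\infty)(s_j)\Big)\le Ck\,\bar E(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ROUGH}(c)]
By martingale convergence it suffices to find a bound that holds for all finite sets of times $s_j\in\Delta\N\cap[t,\infty)$. Given $\F_0$, the law of $(X_{s_j})_j$ is $P_\theta$ with $\theta=(\bar b+H_0)\1_{(0,\infty)}$. Let $\theta'=(\bar b+\mu N)\1_{(0,\infty)}$, which is deterministic. It is enough to bound $2\,\E\|P_\theta-P_{\theta'}\|_{\TV}$.

On $(0,\infty)$ we have $\theta-\theta'=G$, $\E|G|\le\min\{2\mu N,\sqrt v\}$ and $(\sqrt\theta-\sqrt{\theta'})^2\le G^2/\bar b$. For large $t$, Lemma \ref{KO} gives $w\le C\bar E(t/2-\Delta)$ on $(0,t/2]$. Also, the integral of $w$ over any interval of length $\Delta$ is at most $\|\psi_\infty\|_1$. Since $v$ is decreasing, \eqref{POISSON} with $I=(0,R]$ and $1\le R\le t/2$ yields
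\begin{align}\label{SKELETON}
\beta_X^\Delta(t)\le C\bar E(\tfrac t2-\Delta)\int_0^R\min\{N,\sqrt v\}+C\Big(\bar E(\tfrac t2-\Delta)\int_R^{t/2}v+\int_{t/2-\Delta}^\infty v\Big)^{1/2}.
\end{align}
For $R=1$ the right-hand side tends to zero, by Proposition \ref{STAT}(c).
\end{proof}

\subsection{Proof of Corollary \ref{HESTON}}

Here $A=|\beta|$, $\bar b=b$, $N(t)=t^{-\gamma}/\Gamma(1-\gamma)$ and $v(s)=Cs^{-1-2\gamma}$. Part (a) is Theorem \ref{MAIN}(b). Part (d) follows from \eqref{SKELETON} with $R=t/2$, because $\sqrt v$ is integrable at infinity for $\gamma>\frac12$.

The upper bound in (c) is Theorem \ref{ROUGH}(b). For the lower bound let $\psi=\psi_u$ with $u=1$. Since $\psi(t)\le E(t)\to0$, Proposition \ref{TRANSFORM} and \eqref{FLUX} give
\[
\log\E e^{-X^x_t}-\log\E e^{-X_0}=b\int_t^\infty\psi-x(N*\psi)(t)=\Big(\frac b{|\beta|}-x+o(1)\Big)(N*\psi)(t).
\]
Moreover $(N*\psi)(t)\ge N(t)\int_0^1\psi\ge ct^{-\gamma}$ for $t\ge1$. This proves (c).

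For (b), use Theorem \ref{ROUGH}(b) with $k=1,2$. It shows that the first two moments of $T^{-1}\int_0^T\1_{\{X^x_t=0\}}dt$ have the same limits as for the stationary process. By ergodicity, this average converges in $L^2$ to $\pi(\{0\})>0$. So the zero set of $X^x$ in $(a,\infty)$ a.s. has positive Lebesgue measure. Its density points are singular times, and they form a determining set.

Suppose that two of the laws in (b) were not singular. Then the corresponding processes could be coupled so as to agree on $[a,\infty)$ with positive probability. By Proposition \ref{RECON} they would then also agree on $(-\infty,0]$. This is impossible, since $X^x\equiv x$ there, while the past of $X$ is a.s. not constant.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{KERNEL}}

(a) The transform $\widehat K_i(z)=\int(z+\lambda)^{-1}\varrho_i(d\lambda)$ is a Stieltjes function. A nonzero function is Stieltjes if and only if its reciprocal is a complete Bernstein function \cite[Theorem 7.3]{SSV12}. This gives the representation of $1/\widehat K_i$. The constants $\kappa_i$ and $\ell_i$ are identified by letting $z\to0$ and $z\to\infty$. The integral term equals
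\[
z\widehat N_i(z)=\int\frac{z}{\lambda(\lambda+z)}\,\nu_i(d\lambda).
\]
Suppose that the support of $\nu_i$ had no accumulation point in $(0,\infty)$. Then $\widehat K_i$ would extend meromorphically to $\mathbb C\setminus\{0\}$. By Stieltjes inversion, this contradicts Definition \ref{ADM}(iv).

Inverting the Laplace transforms gives $\ell_iK_i+(\kappa_i+N_i)*K_i=1$. For bounded $K_i$ it follows that $K_i(t)\int_0^tN_i\le\ell_i(K_i(0)-K_i(t))\le Ct$. Hence $N_i(0)<\infty$.

(b) Let $\beta^\circ$ be the off-diagonal part of $\beta$. By subcriticality, $A$ is a nonsingular $M$-matrix. So $A_{ii}>0$, and $\diag(A_{ii})^{-1}\beta^\circ$ has spectral radius less than one.

The function $1/\widehat K_i-\beta_{ii}$ is a complete Bernstein function. It equals $A_{ii}$ at zero and is unbounded. Its reciprocal is thus the Laplace transform of a completely monotone function $k_i$ with $\int_0^\infty k_i=1/A_{ii}$. From $k_i=K_i+\beta_{ii}K_i*k_i$ we get $k_i\in L^2_{\rm loc}$ and $\int_0^hk_i^2\le Ch^{\e\wedge1}$. Since $k_i$ is decreasing, it belongs to $L^2(\R_+)$ and
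\[
\int_0^\infty\big(k_i(t)-k_i(t+h)\big)^2dt\le\int_0^\infty\big(k_i(t)^2-k_i(t+h)^2\big)dt=\int_0^hk_i^2 .
\]
Put $k=\diag(k_i)$ and $E=\sum_{j\ge0}(k\beta^\circ)^{*j}*k$. This is the convolution of $k$ with a matrix of finite nonnegative measures, so it inherits these properties. Finally, $\widehat E(z)=(A+z\ell+z\widehat N(z))^{-1}$, which gives the remaining assertions.\qed

\subsection{Proof of Lemma \ref{DAVIS}}

Davis \cite{D83} proved that, almost surely,
\[
\sup_{t\ge0}\ \liminf_{h\downarrow0}\frac{B_{t+h}-B_t}{\sqrt h}=1 .
\]
We reverse time from a sufficiently large integer. It follows that, with positive probability, there are $t,h_0>0$ with $B_{t-h}-B_t\ge\frac12\sqrt h$ for all $h\le h_0\le t$. For such an outcome choose a rational $q\in(t-h_0,t)$, and a rational $\delta$ with $t-q\in[\delta,2\delta]$. There are only countably many pairs $(q,\delta)$. So, for one of them, the Brownian motion $B_{q+\cdot}-B_q$ has a point $u^*$ as required with positive probability. The bound on the supremum can be added by taking $C_0$ large. By scaling, the probability does not depend on $\delta$.\qed

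\end{document}
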